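\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cf}{{\rm cf}}

\title{Colorings with no refinement, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti and Shelah proved that if $\mu$ is a singular strong limit
cardinal and $2\leq m<\omega$, then some coloring
$c:[\mu^+]^{m+1}\rightarrow\mu$ is refined by no
$d:[\mu^+]^m\rightarrow\mu$. Their proof uses pcf theory.
We give a short elementary proof, in which an arbitrary family of
$\mu^+$ subsets of $\mu$ replaces the scale.
\end{abstract}

\maketitle

\section{Introduction}

The identities of a pair of cardinals $(\lambda,\mu)$ are the finite
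patterns of equal colors which occur in every coloring of
$[\lambda]^{<\aleph_0}$ by $\mu$ colors. They come from Shelah's work on
two cardinal compactness \cite{Sh:8}. In studying them, it is useful to
know whether the color of a finite set can be recovered from a suitable
coloring of its smaller subsets. Such a coloring is called a refinement.

If $\mu=\mu^{<\mu}$, then every coloring of the pair $(\mu^+,\mu)$ is
refined by a coloring of $[\mu^+]^2$, by \cite[\S1]{Sh:824}.
Garti and Shelah \cite{GS} showed that for a singular $\mu=2^{<\mu}$ no
finite dimension is enough. They first diagonalize against all the possible
refinements, assuming $2^\mu=\mu^+$. Then they remove this assumption by
means of a scale of length $\mu^+$, whose existence is a substantial
theorem of pcf theory \cite{Sh:g}. We know of no other proof.
Our purpose is to show that elementary cardinal arithmetic suffices,
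whatever the value of $2^\mu$.

Section 2 recalls the notion of refinement, and Section 3 contains the
entire proof. Section 4 is a supplement, about a remark in \cite{GS} on
cardinals which need not be strong limit.

Here is the idea. Attach distinct sets $A_\alpha\subseteq\mu$ to the
ordinals $\alpha<\mu^+$, and color $v\cup\{\alpha\}$ by an initial segment
$A_\alpha\cap h(v)$. A refinement $d$ can produce only a small family
$S_\xi$ of colors out of values which are at most $\xi<\mu$. The choice of
$h$ ensures that every $A_\alpha$ has arbitrarily long initial segments in
a single $S_\xi$, so it is a union of members of $S_\xi$. But there are
only $\mu$ such unions.

We keep from \cite{GS} the plan of reading an object attached to $\alpha$
at a place given by a function $h$. Our Lemma \ref{lem} is a variant of
their lemma on dominating functions, and its proof uses their device of
letting an ordinal code a function of smaller ordinals. Recovering a set
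from cofinally many initial segments is the classical argument for
$2^\mu=(2^{<\mu})^{\cf(\mu)}$, see \cite[Chapter 5]{Je}. The new point is
to combine the two. One then has no need to dominate a function derived
from $d$. The scale disappears, and so do the list of functions repeated
along $\mu^+$ and the auxiliary bounding functions of \cite{GS}.

\section{Definitions}

\begin{definition}[\cite{GS}]
Let $c:[\mu^+]^{m+1}\rightarrow\mu$ and $d:[\mu^+]^m\rightarrow\mu$.
\begin{enumerate}
\item[(a)] $d$ is a \emph{refinement} of $c$ when the following holds for
all one-to-one sequences $\langle\alpha_i:i\leq m\rangle$ and
$\langle\beta_i:i\leq m\rangle$ in $\mu^+$. If
$$
d(\{\alpha_i:i\neq k\})=d(\{\beta_i:i\neq k\})
\quad\text{for every }k\leq m,
$$
then $c(\{\alpha_0,\ldots,\alpha_m\})=c(\{\beta_0,\ldots,\beta_m\})$.
\item[(b)] $d$ is an \emph{order-refinement} of $c$ when this holds for
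all increasing sequences.
\end{enumerate}
\end{definition}

Every refinement is an order-refinement. Both notions refer only to
equality of colors, so we may let $c$ take its values in any set of size
$\mu$.

Recall also that a singular $\mu=2^{<\mu}$ is a strong limit cardinal.
Indeed, if $\cf(\mu)\leq\sigma<\mu$ then $2^\sigma\leq\mu$, and equality is
impossible since $\cf(2^\sigma)>\sigma$.

\section{The main theorem}

\begin{theorem}[Garti and Shelah]
\label{main}
Assume:
\begin{enumerate}
\item[(a)] $\cf(\mu)<\mu=2^{<\mu}$,
\item[(b)] $2\leq m<\omega$.
\end{enumerate}
\underline{Then} some $c:[\mu^+]^{m+1}\rightarrow\mu$ has no
order-refinement $d:[\mu^+]^m\rightarrow\mu$, and hence no refinement.
\end{theorem}

Fix such $\mu$ and $m$, and a cofinal set $C\subseteq\mu$ of order type
$\cf(\mu)$. We begin with a function of $m$ variables which cannot be
bounded in terms of any function of $m-1$ variables.

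\begin{lemma}
\label{lem}
There are an ordinal $\theta<\mu$ and a function
$h:[\theta]^m\rightarrow C$ with the following property. For every
$f:[\theta]^{m-1}\rightarrow\mu$ there is $\xi<\mu$ such that the values of
$h$ on
$$
V(f,\xi):=\{v\in[\theta]^m: f(v\setminus\{\beta\})\leq\xi
\text{ for all }\beta\in v\}
$$
are unbounded in $\mu$.
\end{lemma}

\begin{proof}
Since $\mu$ is strong limit and $|C|<\mu$, we can choose ordinals
$0=\theta_0<\ldots<\theta_m=\theta<\mu$ so that each interval
$I_k=[\theta_k,\theta_{k+1})$ indexes a list
$\langle p_\beta:\beta\in I_k\rangle$ of all the functions from
$[\theta_k]^k$ into $C$. (For $k=0$ the domain is $\{\emptyset\}$.)
If $v\in[\theta]^m$ has one point in each interval, let
$$
h(v)=\max\{p_\beta(v\cap\beta):\beta\in v\}.
$$
Otherwise let $h(v)=\min C$.

Suppose that $f$ is a counterexample. For each $\xi<\mu$, pick
$b(\xi)\in C$ strictly above all the values of $h$ on $V(f,\xi)$. Choose
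$\beta_k\in I_k$ for $k=m-1,\ldots,0$, in this order, so that
$$
p_{\beta_k}(u)=b\bigl(f(u\cup\{\beta_{k+1},\ldots,\beta_{m-1}\})\bigr)
\quad\text{for all }u\in[\theta_k]^k.
$$
Let $v=\{\beta_0,\ldots,\beta_{m-1}\}$. Substituting $u=v\cap\beta_k$, we
get
\begin{equation}
\label{diag}
h(v)\geq b\bigl(f(v\setminus\{\beta\})\bigr)
\quad\text{for all }\beta\in v.
\end{equation}
Let $\xi=\max\{f(v\setminus\{\beta\}):\beta\in v\}$. Then $v\in V(f,\xi)$
and $h(v)\geq b(\xi)$, contrary to the choice of $b(\xi)$.
\end{proof}

\begin{construction}
Take $\theta$ and $h$ from the lemma, and let
$\langle A_\alpha:\theta\leq\alpha<\mu^+\rangle$ be any sequence of
distinct subsets of $\mu$. For $v\in[\theta]^m$ and
$\theta\leq\alpha<\mu^+$, put
$$
c(v\cup\{\alpha\})=A_\alpha\cap h(v).
$$
All the other members of $[\mu^+]^{m+1}$ get the color $\emptyset$. The
colors are bounded subsets of $\mu$, and the number of these is
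$2^{<\mu}=\mu$.
\end{construction}

\begin{claim}
\label{count}
No $d:[\mu^+]^m\rightarrow\mu$ is an order-refinement of $c$.
\end{claim}

\begin{proof}
Suppose that $d$ is one. For $\theta\leq\alpha<\mu^+$ and
$u\in[\theta]^{m-1}$, write $d_\alpha(u)=d(u\cup\{\alpha\})$. For
$\xi<\mu$, let
$$
S_\xi=\{c(v\cup\{\alpha\}):\theta\leq\alpha<\mu^+,\ v\in V(d_\alpha,\xi)\}.
$$
The last point of $v\cup\{\alpha\}$ is $\alpha$, and the only $m$-element
subset which omits it is $v$. As $d$ is an order-refinement, the color
$c(v\cup\{\alpha\})$ is therefore determined by $v$ and the sequence
$\langle d_\alpha(v\setminus\{\beta\}):\beta\in v\rangle$. Hence
\begin{equation}
\label{small}
|S_\xi|\leq|\theta|^m\cdot|\xi+1|^m<\mu.
\end{equation}

Given $\alpha$, Lemma \ref{lem} provides $\xi<\mu$ such that $h$ is
unbounded on $V(d_\alpha,\xi)$. So
$$
A_\alpha=\bigcup\{A_\alpha\cap h(v):v\in V(d_\alpha,\xi)\}
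$$
is the union of a subfamily of $S_\xi$. The sets $A_\alpha$ are distinct,
so
$$
\mu^+\leq\sum_{\xi<\mu}2^{|S_\xi|}\leq\mu.
$$
This contradiction proves the claim, and with it Theorem \ref{main}.
\end{proof}

\section{A weaker assumption}

Garti and Shelah remark at the end of \cite{GS} that, for a given $m$, the
assumption $2^{<\mu}=\mu$ can be weakened to
$\beth_{m-2}(\cf(\mu)^+)<\mu$. For completeness, we show how to get this
remark from the argument above. Counting subsets is no longer available,
so here we return to their use of a scale.

We quote the following from \cite[Chapter II, \S1]{Sh:g}. For every
singular $\mu$ there are a set $C$ of regular cardinals, cofinal in $\mu$
and of order type $\cf(\mu)$, and a sequence
$\langle g_\alpha:\alpha<\mu^+\rangle$ which is increasing and cofinal in
$(\prod C,<^*)$. Here $g<^*g'$ means that $g(\lambda)<g'(\lambda)$ for all
sufficiently large $\lambda\in C$.

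\begin{claim}
If $\kappa=\cf(\mu)<\mu$, $2\leq m<\omega$ and
$\beth_{m-2}(\kappa^+)<\mu$, then the conclusion of Theorem \ref{main}
holds.
\end{claim}

\begin{proof}
Take $C$ and $\langle g_\alpha:\alpha<\mu^+\rangle$ as above.

First we check that Lemma \ref{lem} remains true. We shorten the
construction at the two lowest intervals, by the argument used for pairs in
\cite{GS}. Let $\theta_1=\kappa^+$ and $\theta_2=\kappa^++\kappa^+$
(ordinal sum). For $\gamma<\kappa^+$, let $p_\gamma(\emptyset)=\min C$, and
let $p_{\kappa^++\gamma}:[\kappa^+]^1\rightarrow C$ be one-to-one on
$[\gamma]^1$. For $2\leq k<m$ list all the functions as before, with
$|I_k|=2^{|\theta_k|}$. Then $|\theta|=\beth_{m-2}(\kappa^+)<\mu$. Define
$h$ by the same formula.

Given a counterexample $f$, choose $b$ and $\beta_{m-1},\ldots,\beta_2$ as
before. For $\beta<\theta_2$ let
$q(\beta)=b(f(\{\beta,\beta_2,\ldots,\beta_{m-1}\}))\in C$. The function
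$q$ is constant on some $Y_0\in[I_0]^\kappa$, and also on some
$Y_1\in[I_1]^{\kappa^+}$. Pick $\beta_1=\kappa^++\gamma\in Y_1$ with
$Y_0\subseteq\gamma$. On $[Y_0]^1$ the function $p_{\beta_1}$ takes
$\kappa$ distinct values, which must be cofinal in $C$. So some
$\beta_0\in Y_0$ satisfies
$p_{\beta_1}(\{\beta_0\})\geq\max\{q(\beta_0),q(\beta_1)\}$. This gives
\eqref{diag}, and the lemma follows.

Now put $c(v\cup\{\alpha\})=g_\alpha(h(v))$ for $v\in[\theta]^m$ and
$\theta\leq\alpha<\mu^+$, and let $c$ be zero elsewhere. Suppose that $d$
is an order-refinement, and define $d_\alpha$ and $S_\xi$ as in Claim
\ref{count}. This time $S_\xi\subseteq\mu$, and \eqref{small} holds for the
same reason. Define $s_\xi\in\prod C$ by
$s_\xi(\lambda)=\sup(S_\xi\cap\lambda)$ if $\lambda>|S_\xi|$, and
$s_\xi(\lambda)=0$ otherwise. Since $\mu^+$ is regular, a single
$\alpha\in[\theta,\mu^+)$ satisfies $s_\xi<^*g_\alpha$ for all $\xi<\mu$.
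Thus, for each $\xi$, the set $\{\lambda\in C:g_\alpha(\lambda)\in S_\xi\}$
is bounded in $\mu$. But this set contains all the values of $h$ on
$V(d_\alpha,\xi)$, contradicting the lemma.
\end{proof}

\end{document}
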